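# Ordered Stone duality from one union and one intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heunen and van der Schaaf lifted the adjunction between spaces and locales to preordered spaces with open cones and ordered locales, and determined its fixed points. We give a short proof of both results. Their conditions on locale maps, on cones and on points all say that some function is monotone for the Egli–Milner preorder. Read this way, a continuous map is obtained from its localic transpose by a union, and the transpose is recovered by an intersection. Both operations preserve monotonicity, and the adjunction follows.

## 1. Previous work and what is new

The theorem proved here is due to Heunen and van der Schaaf [1, Theorems 6.3 and 6.9]. Their proof develops a calculus of *localic cones*, two closure operators on the frame of opens. It checks separately that each functor preserves monotone maps and that the unit and counit are monotone. Including the fixed points, it uses twenty lemmas and propositions.

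Van der Schaaf's thesis [2] also presents the adjunction, and develops localic cones further as pairs of monads. Later papers prove different adjunctions, for ad-frames [3], conic frames [4] and modal frames [5]. I know of no simpler proof of the original theorem than that of [1], and the detailed comparison in Section 4 is with that proof.

**What is new is the proof.** We read a monotone locale map as an ordinary monotone function with filters as values. We then restrict the classical bijection of hom-sets directly, using the two identities in Proposition 3. This replaces the cone calculus and the separate arguments for the two functors and the counit.

No result of [1] is assumed. As in [1], we use the classical unordered adjunction, and the fact that every adjunction restricts to an equivalence between its fixed points.

Several ingredients are borrowed and reproved. Lemma 1(a,b) is standard for the Egli–Milner preorder; see [6, 7] for background. The join used in Lemma 1(c) is the localic cone of [1]. Lemma 2 and the checks in Step 0 also appear in [1].

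## 2. Definitions and statement

### The classical adjunction

We recall the following from [8, §II.1]. A locale $X$ is given by a frame $(\mathcal OX,\sqsubseteq)$. A locale map $f\colon X\to Y$ is given by a frame homomorphism $f^{-1}\colon\mathcal OY\to\mathcal OX$. For a space $S$, we write $\mathcal OS$ both for its frame of open sets and for the corresponding locale.

The space $\operatorname{pt}X$ consists of the completely prime filters $p\subseteq\mathcal OX$. Its open sets are the sets $\widehat u=\{p: u\in p\}$ for $u\in\mathcal OX$.

There is a natural bijection, called *transposition*, between continuous maps $g\colon S\to\operatorname{pt}X$ and locale maps $f\colon\mathcal OS\to X$. It is given by

$$u\in g(x)\iff x\in f^{-1}u. \tag{1}$$

The unit is $\eta_S(x)=\{U\in\mathcal OS:x\in U\}$. The counit $\varepsilon_X$ has frame homomorphism $u\mapsto\widehat u$.

A space $S$ *has enough points* if $\eta_S$ is surjective, and is *sober* if $\eta_S$ is a homeomorphism. Every $\operatorname{pt}X$ is sober. A locale $X$ is *spatial* if $\varepsilon_X$ is an isomorphism.

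### The ordered notions

Subsets of a preordered set $(P,\le)$ will always be compared by the **Egli–Milner preorder**:

$$A\le B\iff(\forall a\in A\ \exists b\in B: a\le b)\ \text{ and }\ (\forall b\in B\ \exists a\in A: a\le b).$$

Equivalently, $A\subseteq{\downarrow}B$ and $B\subseteq{\uparrow}A$, where $\downarrow$ and $\uparrow$ denote downward and upward closure. The word *monotone* always refers to $\le$, never to $\subseteq$ or $\sqsubseteq$.

The following definitions are those of [1].

An **ordered space** is a topological space with a preorder. Morphisms are the continuous monotone maps. The space has **open cones** if ${\uparrow}U$ and ${\downarrow}U$ are open for every open $U$. It is **$T_0$-ordered** if, whenever $x\not\le y$, there is an open $U\ni x$ with $y\notin{\uparrow}U$ or an open $V\ni y$ with $x\notin{\downarrow}V$.

An **ordered locale** is a locale $X$ with a preorder $\le$ on $\mathcal OX$ such that

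$$u_i\le v_i\ \text{ for all } i\quad\Longrightarrow\quad\bigvee_i u_i\le\bigvee_i v_i. \tag{$\vee$}$$

For a locale map $f\colon X\to Y$ between ordered locales, put

$$R_f(u)=\{v\in\mathcal OY: u\sqsubseteq f^{-1}v\}\qquad(u\in\mathcal OX).$$

In [1, Definition 3.4], $R_f$ is regarded as a relation, with converse $R_f^\dagger$, and $f$ is called **monotone** if

$${\le}\circ R_f^\dagger\subseteq R_f^\dagger\circ{\le}\qquad\text{and}\qquad R_f\circ{\le}\subseteq{\le}\circ R_f.$$

The first inclusion says that, whenever $u\le u'$, every element of $R_f(u)$ is $\le$ some element of $R_f(u')$. The second says that every element of $R_f(u')$ is then $\ge$ some element of $R_f(u)$. Together they say $R_f(u)\le R_f(u')$. Thus:

> A locale map $f$ is monotone exactly when the function $u\mapsto R_f(u)$ is monotone.

These maps are the morphisms of ordered locales.

The opens of an ordered space $S$ are subsets of $S$, and the points of an ordered locale $X$ are subsets of $\mathcal OX$. So $\mathcal OS$ and $\operatorname{pt}X$ carry Egli–Milner preorders. These are the preorders of [1, Definitions 4.1 and 5.1].

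Finally, an ordered locale satisfies **axiom (P)** if $u\mapsto\widehat u$ is monotone.

**Theorem** (Heunen–van der Schaaf). *Let $\mathbf S$ be the category of ordered spaces with open cones and enough points. Let $\mathbf L$ be the category of ordered locales satisfying (P).*

**(A)** *With the preorders above, the classical adjunction lifts to an adjunction in which $\mathcal O\colon\mathbf S\to\mathbf L$ is left adjoint to $\operatorname{pt}\colon\mathbf L\to\mathbf S$.*

**(B)** *This adjunction restricts to an equivalence between the sober $T_0$-ordered spaces with open cones and the spatial ordered locales satisfying (P).*

## 3. The proof

Reversing every preorder $\le$, while keeping $\sqsubseteq$, preserves $(\vee)$ and exchanges the two clauses of the Egli–Milner preorder. This is the symmetry used below.

**Lemma 1.** *Let $\varphi$ be a monotone function on a preordered set $P$. Each of the following is a monotone function of $A\subseteq P$:*

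- **(a)** *the image $\varphi[A]$;*
- **(b)** *$\bigcup_{a\in A}\varphi(a)$, if the values of $\varphi$ are subsets of a preordered set;*
- **(c)** *$\bigcap_{a\in A}\varphi(a)$, if the values of $\varphi$ are filters in the frame of an ordered locale.*

An empty intersection means the whole frame.

*Proof.* Let $A\le B$. By symmetry, it suffices to show that each element of the set built from $A$ is $\le$ some element of the set built from $B$.

(a), (b). Given $a\in A$, take $b\in B$ with $a\le b$. Then $\varphi(a)\le\varphi(b)$, which gives both claims.

(c). Let $u\in\bigcap_{a\in A}\varphi(a)$ and put $v=\bigvee\{w:u\le w\}$. This family is nonempty, so $(\vee)$ gives $u\le v$. Given $b\in B$, take $a\in A$ with $a\le b$. Since $u\in\varphi(a)$ and $\varphi(a)\le\varphi(b)$, the filter $\varphi(b)$ contains some $w\ge u$. As $w\sqsubseteq v$, it contains $v$. Hence $v\in\bigcap_{b\in B}\varphi(b)$. ∎

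**Lemma 2.** *An ordered space $S$ has open cones if and only if $\eta_S$ is monotone. In that case, $S$ is $T_0$-ordered if and only if $\eta_S$ reflects $\le$.*

*Proof.* For open $U$, the interior $({\uparrow}U)^\circ$ is the largest open set $V$ with $U\le V$. Indeed, every such $V$ lies in ${\uparrow}U$, and $U\subseteq({\uparrow}U)^\circ\subseteq{\uparrow}U$ gives $U\le({\uparrow}U)^\circ$. By this and symmetry, $\eta_S(x)\le\eta_S(y)$ means that

$$y\in({\uparrow}U)^\circ\ \text{ for all open } U\ni x,\qquad x\in({\downarrow}V)^\circ\ \text{ for all open } V\ni y.$$

Requiring this for all $x\le y$ says exactly that cones are open. When they are, the interiors can be dropped. Then the implication $x\not\le y\Rightarrow\eta_S(x)\not\le\eta_S(y)$ is the definition of $T_0$-ordered. ∎

**Proposition 3.** *Let $S$ be an ordered space with open cones and $X$ any ordered locale. A continuous map $g\colon S\to\operatorname{pt}X$ is monotone if and only if its transpose $f\colon\mathcal OS\to X$ is monotone.*

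*Proof.* By (1), and because each $f^{-1}u$ is open,

$$\boxed{\ g(x)=\bigcup_{U\in\eta_S(x)}R_f(U),\qquad R_f(U)=\bigcap_{x\in U}g(x).\ }$$

If $R_f$ is monotone, then so is $g$, by Lemmas 2 and 1(b). If $g$ is monotone, then so is $R_f$, by Lemma 1(c). ∎

### Proof of the theorem

**Step 0: the statement makes sense.** Each $\mathcal OS$ satisfies $(\vee)$, because $\uparrow$ and $\downarrow$ commute with unions.

Identity maps of ordered locales are monotone: if $u\le u'$ and $u\sqsubseteq v$, then $v=u\vee v\le u'\vee v\in R_{\mathrm{id}}(u')$, and the other clause is symmetric. Composites of monotone locale maps are monotone by Lemma 1(b), since $R_{h\circ f}(u)=\bigcup_{v\in R_f(u)}R_h(v)$.

**Step 1: objects.** Let $S\in\mathbf S$. Since $\eta_S$ is surjective,

$$\widehat U=\{\eta_S(x):x\in U\}.$$

This is monotone in $U$ by Lemmas 2 and 1(a). So $\mathcal OS\in\mathbf L$.

Let $X\in\mathbf L$. Then

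$$\eta_{\operatorname{pt}X}(p)=\{\widehat u:u\in p\}.$$

This is monotone in $p$ by (P) and Lemma 1(a). So $\operatorname{pt}X$ has open cones by Lemma 2. Being sober, it lies in $\mathbf S$.

**Step 2: the adjunction.** By Proposition 3, transposition restricts to a bijection

$$\mathbf L(\mathcal OS,X)\cong\mathbf S(S,\operatorname{pt}X).$$

In particular $\eta_S$ and $\varepsilon_X$, the transposes of identities, are monotone.

For $k\colon S\to T$ in $\mathbf S$, the map $\mathcal Ok$ is the transpose of $\eta_T\circ k$. For $h\colon X\to Y$ in $\mathbf L$, the map $\operatorname{pt}h$ is the transpose of $h\circ\varepsilon_X$. So both are monotone. The functor laws and naturality are inherited from the classical adjunction. This proves (A).

**Step 3: fixed points.** By the triangle identities, any adjunction restricts to an equivalence between the full subcategories on which the unit and the counit are invertible [9, Part 0, §4].

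The unit $\eta_S$ is invertible in $\mathbf S$ exactly when it is a homeomorphism that reflects $\le$. By Lemma 2, this means that $S$ is sober and $T_0$-ordered. Sober spaces automatically have enough points.

If $\varepsilon_X$ is invertible in $\mathbf L$, then $X$ is spatial. Conversely, let $X\in\mathbf L$ be spatial, and let $j$ be the locale map inverse to $\varepsilon_X$. Its frame homomorphism is the inverse of $u\mapsto\widehat u$, so

$$R_j(u)=\{W\in\mathcal O(\operatorname{pt}X):\widehat u\subseteq W\}=R_{\mathrm{id}}(\widehat u).$$

This is monotone in $u$ by (P) and Step 0. So $\varepsilon_X$ is invertible in $\mathbf L$, which proves (B). ∎

## 4. Comparison with the original proof

The table lists the twenty lemmas and propositions used for Theorems 6.3 and 6.9 in the arXiv version of [1], and what takes their place.

| Task | In [1] | Here |
|---|---|---|
| Calculus of cones, and translations into it | 2.1, 2.2, 3.8, 3.9, 4.3, 5.2 | One join in Lemma 1(c) and one interior in Lemma 2 |
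| Ordered locales form a category containing each $\mathcal OS$ | 3.3, 3.5, 3.7, 4.2 | Section 2 and Step 0 |
| The unit and its inverse | 2.8, 6.1, 6.7 | Lemma 2 |
| Monotonicity of $\mathcal Ok$, $\operatorname{pt}h$ and the counit | 4.4, 5.3, 6.2 | Three instances of Proposition 3 |
| The functors land in $\mathbf L$ and $\mathbf S$ | 5.5, 5.7 | Two instances of Lemma 1(a) |
| The inverse of the counit | 6.4 | One formula in Step 3 |
| $\operatorname{pt}X$ is $T_0$-ordered | 6.8 | Not needed |

Several intermediate results disappear altogether. We never show that localic cones are idempotent or preserve $\sqsubseteq$. We never characterise monotone maps by inequalities between cones and preimages, on either side of the adjunction. We also do not need to test open cones with maps out of a two-point chain.

The proof also shows what each hypothesis is for. Open cones give the union half of Proposition 3, and axiom $(\vee)$ gives the intersection half. That proposition needs neither enough points nor (P). In part (A), those two hypotheses enter only in Step 1, to make the functors land in the stated categories.
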